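\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Characterizing generalized Korchm\'aros--Mazzocca arcs\\ with power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csajb\'ok and Weiner determined the generalized Korchm\'aros--Mazzocca arcs of type $(0,m,t)$ in $\PG(2,p^n)$ for which $p$ does not divide both $m$ and $t$. We give a short, self-contained proof of their theorem, using only double counting and the first two power sums of an affine point set. It includes a new proof of the theorem of G\'acs on regular semiovals. With higher power sums, the same method proves their nucleus theorem for mod $p$ generalized KM-arcs and removes its hypothesis $q>17$.
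\end{abstract}

\bigskip

{\it MSC2020 subject classification:} 51E20, 51E21

\section{Introduction}

A KM-arc in a projective plane of order $q$ is a set of $q+t$ points whose intersection numbers with lines belong to $\{0,2,t\}$. These sets were introduced by Korchm\'aros and Mazzocca \cite{KM}. G\'acs and Weiner \cite{GW} showed that in $\PG(2,q)$, for $2<t<q$, the lines containing $t$ points of a KM-arc have a common point. Csajb\'ok and Weiner \cite{CsW} allowed an arbitrary integer $m$ in place of $2$, and they also considered intersection numbers modulo the characteristic.

In what follows $q=p^n$, where $p$ is a prime, and $\Pi_q$ is any projective plane of order $q$. A line is an \emph{$i$-secant} of a point set if it contains exactly $i$ of its points, and an \emph{$i_p$-secant} if this number is congruent to $i$ modulo $p$. A \emph{tangent} is a $1$-secant. The two notions of \cite{CsW} are the following.

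\begin{definition}
A non-empty proper subset $\cS$ of the points of $\Pi_q$ is a \emph{generalized KM-arc of type $(0,m,t)$} if $|\cS|=q(m-1)+t$ and every line is a $0$-secant, an $m$-secant or a $t$-secant of $\cS$.
\end{definition}

\begin{definition}
Let $0\le m,t\le p-1$. A non-empty proper subset $\cS$ of the points of $\Pi_q$ is a \emph{mod $p$ generalized KM-arc of type $(0,m,t)_p$} if, for every point of $\cS$, one line through it is a $t_p$-secant and the remaining $q$ are $m_p$-secants.
\end{definition}

Recall that an \emph{oval} is a set of $q+1$ points with no three collinear, a \emph{maximal arc} is a non-empty point set meeting every line in $0$ or $m$ points for some $m$, and a \emph{unital} is a set of $q\sqrt q+1$ points meeting every line in $1$ or $\sqrt q+1$ points.

We give new proofs of both main results of \cite{CsW}, namely Theorems 6.10 and 6.9 there. The second was proved in \cite{CsW} for $q>17$; here $q$ is arbitrary.

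\medskip
\noindent
{\bf Theorem \ref{main}} \emph{Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$. Unless $m\equiv t\equiv 0\pmod p$, the set $\cS$ is
\begin{enumerate}[\rm(1)]
\item a set of $t$ collinear points $(m=1)$, or
\item the union of $m$ lines through a point $P$, with $P$ removed $(t=q)$, or
\item an oval $(t=1,\ m=2)$, or
\item a maximal arc $(t=m)$, or a maximal arc with one point removed $(t=m-1)$, or
\item a unital $(t=1,\ m=\sqrt q+1)$.
\end{enumerate}}

\medskip
\noindent
{\bf Theorem \ref{nucleus}} \emph{Let $\cS$ be a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$ with $t\ne m$. If $m=0$, or if $\cS$ has no $0$-secants, then the $t_p$-secants of $\cS$ are concurrent.}

\medskip

The proofs in \cite{CsW} use the stability theorem of Sz\H onyi and Weiner on $k$ mod $p$ multisets \cite{SzW}, and the results of Bruen and Thas \cite{BT} and of Bishnoi, Mattheus and Schillewaert \cite{BMS} on minimal blocking sets. The case $t=1<m$, that of \emph{regular semiovals}, is quoted there from G\'acs \cite{Gacs}. He proved by a Segre-type argument that these sets are ovals or unitals, answering a question of Blokhuis and Sz\H onyi \cite{BSz}.

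None of these results is needed below. For regular semiovals, the second power sum gives the equation $(g')^2+(m-1)gg''=0$ for a non-constant polynomial $g$ with simple roots, which is impossible. The stability theorem is replaced by one count of pairs of lines, Lemma \ref{pairs}. The proof of Theorem \ref{main} does not depend on Theorem \ref{nucleus}.

Several ingredients come from earlier work, and we prove them again for completeness. Lemma \ref{coprime} rearranges counts from \cite[Lemma 2.12 and Proposition 5.4]{CsW}; see \cite{BSz} for $t=1$. The congruence for the number of $t_p$-secants through a point is \cite[Lemma 3.6]{CsW}. Lemma \ref{moments} (1) is due to Blokhuis and Sz\H onyi \cite{BSz} for regular semiovals, and it follows from the Lemma of renitent lines \cite[Lemma 5.2]{CsW} in general. The identity of Lemma \ref{sums} is used by Csajb\'ok, Sziklai and Weiner \cite{CsSzW} to construct envelopes of renitent lines, and the expression in Lemma \ref{moments} (2) is, up to sign, the $2\times2$ case of a determinant in that paper. Passing to a differential equation and comparing degrees is a device familiar from R\'edei's work \cite{Redei}. The contribution of this note is the way these tools are applied in Section \ref{char}.

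\section{Generalized KM-arcs}

This section consists of counting arguments valid in $\Pi_q$. Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ with $t\ne m$. If a point of $\cS$ lies on $s$ of the $t$-secants, then counting along the lines through it gives $|\cS|=q(m-1)+t+(s-1)(t-m)$, so $s=1$. Thus every point of $\cS$ lies on one $t$-secant and on $q$ $m$-secants. In particular $1\le m,t\le q+1$, the $t$-secants partition $\cS$, and their number is
\begin{equation}\label{number}
1+\frac{q(m-1)}{t}.
\end{equation}

\begin{lemma}\label{coprime}
Suppose that $t\neq m$, $m\ge 2$ and $p\nmid m$. Then $m\mid q-t$, the number of $t$-secants through any point outside $\cS$ is a multiple of $m$, and $t\in\{1,q\}$.
\end{lemma}

\begin{proof}
There are $q|\cS|/m$ $m$-secants, so $m$ divides $|\cS|=qm-(q-t)$. Hence $m\mid q-t$. It follows that $\gcd(m,t)$ divides $q$, so $\gcd(m,t)=1$. If a point outside $\cS$ lies on $k$ of the $t$-secants, then $kt\equiv|\cS|\equiv0\pmod m$, and therefore $m\mid k$.

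Now fix a $t$-secant. Each of its $q+1-t$ points outside $\cS$ lies on at least $m-1$ further $t$-secants. By \eqref{number},
\[(q+1-t)(m-1)\le \frac{q(m-1)}{t},\]
that is, $(t-1)(q-t)\le0$. The value $t=q+1$ is excluded by $m\mid q-t$, so $t\in\{1,q\}$.
\end{proof}

Given a set $\cT$ of lines, the \emph{index} $k(X)$ of a point $X$ is the number of lines of $\cT$ through $X$.

\begin{lemma}\label{pairs}
Let $\cT$ be a set of $q+1+e$ lines of $\Pi_q$ such that every point has positive index.
\begin{enumerate}[\rm(1)]
\item For every line $\ell\notin\cT$ we have $\sum_{X\in\ell}(k(X)-1)=e$.
\item Let $P$ be a point of index $1$, and let $\ell_1,\dots,\ell_q$ be the lines through $P$ that are not in $\cT$. If each point of $\ell_i$ has index $1$ or index at least $b_i$, then
\[e(b_1+\dots+b_q)\le(q+e)(q+e-1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because each line of $\cT$ meets $\ell$ in one point. For (2), consider the $(q+e)(q+e-1)$ ordered pairs of distinct lines of $\cT$ not passing through $P$. The number of these pairs which meet on $\ell_i$ is $\sum_{X\in\ell_i}k(X)(k(X)-1)$, and this is at least $b_ie$ by (1). No pair is counted for two values of $i$.
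\end{proof}

\section{Power sums and renitent lines}

Let $\cU$ be a point set of $\AG(2,q)=\F_q^2$. For a linear form $\lambda(x,y)=\alpha x+\beta y$ put
\[\sigma_j(\lambda)=\sum_{R\in\cU}\lambda(R)^j\in\F_q,\]
with the convention $0^0=1$. Then $\sigma_0=|\cU|$ in $\F_q$, and $\sigma_j$ is a homogeneous polynomial of degree $j$ in $\alpha,\beta$.

We say that $\lambda\ne0$ is a \emph{form of} the point $X$ at infinity if the affine lines through $X$ are the lines $\lambda=a$, $a\in\F_q$. Forms of different points are not proportional. Hence a homogeneous polynomial of degree $j$ in $\alpha,\beta$ which vanishes at forms of more than $j$ points is identically zero.

Lines whose intersection number modulo $p$ is exceptional in their parallel class are called \emph{renitent} in \cite{CsW,CsSzW}. Only these lines contribute to the power sums.

\begin{lemma}\label{sums}
Let $a_1,\dots,a_k\in\F_q$ be distinct and let $\nu,c$ be integers. Suppose that the lines $\lambda=a_i$ meet $\cU$ in $\nu+c$ mod $p$ points, and all other lines $\lambda=a$ meet $\cU$ in $\nu$ mod $p$ points. Then
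\[\sigma_j(\lambda)=c(a_1^j+\dots+a_k^j)\qquad\text{for }0\le j\le q-2.\]
\end{lemma}

\begin{proof}
We have $\sigma_j(\lambda)=\nu\sum_{a\in\F_q}a^j+c\sum_i a_i^j$, and the first sum is zero for $0\le j\le q-2$.
\end{proof}

\begin{lemma}\label{moments}
Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$ with $t\ne m$. Take an $m$-secant $\ell$ as the line at infinity and put $\cU=\cS\setminus\ell$.
\begin{enumerate}[\rm(1)]
\item If $q\ge3$ and $t\not\equiv m\pmod p$, then the $m$ $t$-secants through the points of $\ell\cap\cS$ are concurrent.
\item If $q\ge4$ and $m\ge3$, then $\sigma_0\,\sigma_2(\lambda)=\sigma_1(\lambda)^2$ for every linear form $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a form of a point $P\in\ell\cap\cS$, and let $\lambda=a$ be the $t$-secant through $P$. This line contains $t-1$ points of $\cU$, and every other affine line through $P$ contains $m-1$. By Lemma \ref{sums},
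\[\sigma_j(\lambda)=(t-m)a^j\qquad\text{for }0\le j\le q-2.\]
In case (1), $\sigma_0\neq0$ and the centroid $O=\sigma_0^{-1}\sum_{R\in\cU}R$ satisfies $\lambda(O)=\sigma_1(\lambda)/\sigma_0=a$. So all these $t$-secants pass through $O$. In case (2), the quadratic form $\sigma_0\sigma_2-\sigma_1^2$ vanishes at forms of $m\ge3$ points, so it is identically zero.
\end{proof}

\section{Characterization type results}\label{char}

\subsection{Generalized KM-arcs}

We first treat regular semiovals with $p\nmid m$. Together with the case $t=1$ of Proposition \ref{divisible}, the next statement gives the theorem of G\'acs \cite{Gacs}.

\begin{proposition}\label{semioval}
Let $\cS$ be a generalized KM-arc of type $(0,m,1)$ in $\PG(2,q)$ with $m\ge3$ and $p\nmid m$. Then $m=\sqrt q+1$ and $\cS$ is a unital.
\end{proposition}

\begin{proof}
By Lemma \ref{coprime}, $q=mr+1$ for some integer $r\ge1$. Thus $q\ge4$ and $|\cS|=m(q-r)$.

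Suppose that $\cS$ has a $0$-secant $\ell_0$. There are $|\cS|<m(q+1)$ tangents, and the number of tangents through each point of $\ell_0$ is a multiple of $m$. Hence some point of $\ell_0$ lies on no tangent. Choose coordinates in which $\ell_0$ is the line at infinity and the affine lines through this point are $x=a$, $a\in\F_q$. Then $\F_q$ is the disjoint union of two sets $A$ and $B$, where $x=a$ is an $m$-secant for $a\in A$ and a $0$-secant for $a\in B$. Clearly $|A|=q-r$ and $|B|=r$. Put
\[g(Z)=\prod_{b\in B}(Z-b).\]

Fix $c\in A$. The projectivity $(x,y)\mapsto\bigl(1/(c-x),\,y/(c-x)\bigr)$ sends the $m$-secant $x=c$ to the line at infinity. We apply Lemma \ref{moments} (2) to the image of $\cS$, taking for $\lambda$ the first coordinate. Here $\sigma_0=|\cS|-m=1-m$ in $\F_q$. For $j=1,2$ the sum of $(c-a)^{-j}$ over all $a\in\F_q\setminus\{c\}$ is zero, since $q\ge4$. Therefore
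\[\sigma_j=m\sum_{a\in A\setminus\{c\}}\frac1{(c-a)^j}=-m\sum_{b\in B}\frac1{(c-b)^j}\qquad(j=1,2).\]
In terms of $g$,
\[\sigma_1=-m\,\frac{g'(c)}{g(c)},\qquad \sigma_2=-m\,\frac{g'(c)^2-g(c)g''(c)}{g(c)^2}.\]
As $p\nmid m$, the relation $\sigma_0\sigma_2=\sigma_1^2$ says that $c$ is a root of
\[F=(g')^2+(m-1)gg''.\]
This polynomial has degree at most $2r-2$, and it has at least $|A|=(m-1)r+1>2r$ roots. Hence $F=0$. But for $b\in B$ we have $F(b)=g'(b)^2\ne0$, because the roots of $g$ are simple. This contradiction shows that $\cS$ has no $0$-secants.

If a point outside $\cS$ lies on $k$ tangents, we now have $k+(q+1-k)m=q(m-1)+1$, that is, $(k-1)(m-1)=q$. So $k$ does not depend on the point. A fixed tangent has $q$ points outside $\cS$, and it meets the other $q(m-1)$ tangents in these points. Hence $k=m$ and $q=(m-1)^2$, so $\cS$ is a unital.
\end{proof}

\begin{proposition}\label{divisible}
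Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$ with $p\mid m$ and $p\nmid t$. Then $t=m-1$ and $\cS$ is a maximal arc with one point removed.
\end{proposition}

\begin{proof}
Let $\cT$ be the set of $t$-secants. Points of $\cS$ have index $1$, and for $X\notin\cS$ we have $k(X)t\equiv|\cS|\equiv t\pmod p$. Thus every index is $1$ mod $p$. Since $p\nmid t$, \eqref{number} shows that $u=(m-1)/t$ is a positive integer and $|\cT|=1+qu$. So Lemma \ref{pairs} applies with $e=q(u-1)$.

Suppose that $u\ge2$. Then $m\geq 3$, and $q\ge m$ because $p\mid m$. Let $X$ be a point with $k(X)\ge2$, and choose $P,Q\in\cS$ on two different $t$-secants through $X$. The line $PQ$ is an $m$-secant. By Lemma \ref{moments} (1), the $m$ $t$-secants through the points of $PQ\cap\cS$ are concurrent, and their common point must be $X$. So $k(X)\ge m$. As $k(X)\equiv1$ and $m\equiv0\pmod p$, we even have $k(X)\ge m+1\ge u+2$. Lemma \ref{pairs} (2), at any point of $\cS$ and with all $b_i=u+2$, gives
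\[q^2(u-1)(u+2)\le qu(qu-1)<q^2u^2.\]
Hence $u<2$, a contradiction.

Thus $u=1$, which means $t=m-1$ and $e=0$. Let $N$ be the intersection of two $t$-secants; note that $N\notin\cS$. By Lemma \ref{pairs} (1), every line through $N$ is a $t$-secant, and there are no others since $|\cT|=q+1$. So every line meets $\cS\cup\{N\}$ in $0$ or $m$ points.
\end{proof}

\begin{theorem}\label{main}
Let $\cS$ be a generalized KM-arc of type $(0,m,t)$ in $\PG(2,q)$. Then $m\equiv t\equiv0\pmod p$, or $\cS$ is one of the sets {\rm(1)--(5)} listed in the Introduction.
\end{theorem}

\begin{proof}
If $t=m$, then $\cS$ is a maximal arc, so assume $t\ne m$. If $m=1$, then $\cS$ is contained in the $t$-secant through any of its points. If $p\mid m$, then either $p\mid t$ or Proposition \ref{divisible} applies.

In the remaining cases $t\in\{1,q\}$ by Lemma \ref{coprime}. If $t=1$, then $\cS$ is an oval for $m=2$, and it is a unital for $m\ge3$ by Proposition \ref{semioval}. If $t=q$, then there are $m$ $t$-secants by \eqref{number}. Let $P$ be the only point outside $\cS$ on one of them. Two $t$-secants never meet in $\cS$, so all of them pass through $P$, and $\cS$ is their union with $P$ removed.
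\end{proof}

\subsection{\texorpdfstring{Mod $p$ generalized KM-arcs}{Mod p generalized KM-arcs}}

In this subsection $\cS$ is a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$ with $t\ne m$, and we assume that $m=0$ or that $\cS$ has no $0$-secants. Let $\cT$ be the set of $t_p$-secants. By our assumption, every line of $\cT$ contains a point of $\cS$, and every other line is an $m_p$-secant.

The points of $\cS$ have index $1$, and counting from one of them gives $|\cS|\equiv t\pmod p$. Counting from a point $X\notin\cS$ gives $|\cS|\equiv m+k(X)(t-m)\pmod p$. Hence
\begin{equation}\label{onemodp}
k(X)\equiv1\pmod p\qquad\text{for every point }X.
\end{equation}
In particular the lines of $\cT$ cover the plane, so $|\cT|\ge2$.

\begin{lemma}\label{gap}
Suppose that all indices are at most $q-1$. If a line $\ell\notin\cT$ contains exactly $s$ points of index $1$, then $s\le q-1$ and every other point of $\ell$ has index at least $s$.
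\end{lemma}

\begin{proof}
Some point has index at least $2$, so $q\ge3$. Take $\ell$ as the line at infinity and put $\cU=\cS\setminus\ell$. Since $|\cU|\equiv t-m\not\equiv0\pmod p$, we may choose the centroid $O$ of $\cU$ as the origin, so that $\sigma_1$ is identically zero.

Let $\lambda$ be a form of a point $X\in\ell$, and let $\lambda=a_i$, $1\le i\le k$, be the lines of $\cT$ through $X$. Lemma \ref{sums}, with $\nu=m-1$ if $X\in\cS$ and $\nu=m$ otherwise, gives
\[\sigma_j(\lambda)=(t-m)(a_1^j+\dots+a_k^j)\qquad\text{for }0\le j\le q-2.\]
If $k=1$, then the case $j=1$ shows that $a_1=0$. This has two consequences. First, $s\le k(O)\le q-1$. Second, for $1\le j\le s-1$ the polynomial $\sigma_j$ vanishes at forms of $s>j$ points, so it is identically zero.

Now let $k\ge2$, and let $a_1,\dots,a_h$ be the non-zero elements among the $a_i$, so that $1\le h\le k$. The Vandermonde matrix $(a_i^j)_{1\le i,j\le h}$ is non-singular. Hence the sums $a_1^j+\dots+a_h^j$ with $1\le j\le h$ are not all zero. They do vanish for $1\le j\le s-1$, so $k\ge h\ge s$.
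\end{proof}

\begin{theorem}\label{nucleus}
Let $\cS$ be a mod $p$ generalized KM-arc of type $(0,m,t)_p$ in $\PG(2,q)$ with $t\ne m$. If $m=0$, or if $\cS$ has no $0$-secants, then the $t_p$-secants of $\cS$ are concurrent.
\end{theorem}

\begin{proof}
If a point $N$ has index at least $q$, then it has index $q+1$ by \eqref{onemodp}. A line of $\cT$ missing $N$ would then contain a point of $\cS$ of index at least $2$. So all lines of $\cT$ pass through $N$, as required.

Suppose now that all indices are at most $q-1$, and write $|\cT|=q+1+e$. We derive two incompatible bounds on $e$.

Join two points of $\cS$ lying on different lines of $\cT$. The resulting line is not in $\cT$, and it has $s\ge2$ points of index $1$. By Lemmas \ref{pairs} (1) and \ref{gap}, we have $s\le q-1$ and
\[e\ge(q+1-s)(s-1)\ge q-1.\]

For the upper bound, fix $P\in\cS$. Let $L$ be the line of $\cT$ through $P$, let $\ell_1,\dots,\ell_q$ be the other lines through $P$, and put $s_i=|\ell_i\cap\cS|$. Then $\sum_i s_i=q+|\cS\setminus L|$. By Lemma \ref{gap}, each point of $\ell_i$ has index $1$ or index at least $s_i$. We choose the numbers $b_i$ of Lemma \ref{pairs} (2) as follows.
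\begin{itemize}
\item If $m\ne1$, then no index equals $s_i$, by \eqref{onemodp}, and we take $b_i=s_i+1$. Each of the $q+e$ lines of $\cT\setminus\{L\}$ contains a point of $\cS\setminus L$, and these points are distinct. So $\sum_i b_i\ge 2q+(q+e)$.
\item If $m=1$, we take $b_i=s_i$. Now $t\ne1$, so each line of $\cT$ contains at least two points of $\cS$. So $\sum_i b_i\ge q+2(q+e)$.
\end{itemize}
In both cases Lemma \ref{pairs} (2) gives $e(3q+e)\le(q+e)(q+e-1)$, which simplifies to $e(q+1)\le q(q-1)$. Hence $e<q-1$, a contradiction.
\end{proof}

\end{document}
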